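\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\sat}{\mathrm{sat}_g}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Erd\H os--Szekeres-saturated point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By theorems of Erd\H os and Szekeres and of Suk, the largest planar sets in general position with no $n$ points in convex position have size $2^{n+o(n)}$. We prove that the smallest \emph{maximal} sets with this property have between $\frac52n-22$ and $30n$ points for $n\ge 10$. Thus the saturation number of the Erd\H os--Szekeres problem is linear in $n$. The previous upper bound was $\frac78\cdot 2^{n-2}$.
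\end{abstract}

\section{Introduction}

This paper is about convex polygons spanned by finite point sets in the plane. Their study began with the paper of Erd\H os and Szekeres \cite{ES35}, one of the starting points of both Ramsey theory and combinatorial geometry.

A set $S\subset \mathbb R^2$ is in \textit{general position} if no three of its points are collinear, and in \textit{convex position} if each of its points is a vertex of its convex hull. We call $S$ \textit{$n$-free} if it is in general position and has no $n$ points in convex position. The maximum size of such a set is known up to a subexponential factor.

\begin{thm}[Erd\H os, Szekeres \cite{ES35,ES61}, Suk \cite{Suk}]\label{es}
The largest $n$-free set has at least $2^{n-2}$ and at most $2^{n+o(n)}$ points.
\end{thm}

Erd\H os and Szekeres conjectured that the lower bound is the truth, and Szekeres and Peters \cite{SP} confirmed this for $n=6$. The error term in Theorem~\ref{es} was improved by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}. Many variants of the problem are discussed in the survey \cite{MS}.

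\smallskip

Our subject is the other end of the range. An $n$-free set is \textit{$n$-saturated} if no larger $n$-free set contains it, and the \textit{saturation number} $\sat(n)$ is the least size of an $n$-saturated set. Saturation problems of this kind were raised by Dam\'asdi, Keszegh, Malec, Tompkins, Wang, and Zamora \cite{DKMTWZ}. They showed that for the other theorem of Erd\H os and Szekeres, the one on monotone subsequences, every saturated sequence has the maximum possible length. For convex polygons, their results give $\sat(n)\ge 2n-4$. Dam\'asdi, Dong, Scheucher, and Zeng \cite{DDSZ} proved that the construction of \cite{ES61} is saturated, but is not the smallest saturated set: $\sat(n)\le\frac78\cdot2^{n-2}$ for $n\ge7$. To our knowledge, these are the best previous bounds, and it was open whether $\sat(n)$ grows exponentially. We determine its order of magnitude and improve both bounds for large $n$.

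\begin{thm}\label{main}
For any $n\ge 10$ we have
$$\tfrac52\,n-22\ \le\ \sat(n)\ \le\ 30(n-1).$$
Moreover, there is an $n$-free set of $9n-42$ points such that every $n$-free set containing it has at most $30(n-1)$ points.
\end{thm}

The plan of the construction is borrowed from Frankl, Kiselev, Kupavskii, and Patk\'os \cite{FKKP}, who found maximal set systems of a given VC-dimension whose size does not depend on the ground set. They take a finite core that avoids the forbidden configuration but almost contains it everywhere, and then duplicate elements of the core. We do the same with a core of nine points.

We do not expect either constant in Theorem~\ref{main} to be sharp.

\begin{prob}
Does $\sat(n)/n$ converge, and if so, to what?
\end{prob}

\section{Guards and duplicates}\label{tools}

We begin with the upper bound. It is enough to find an $n$-free set that leaves little room for further points, because any maximal extension of it is then a small saturated set. (The explicit families for even $d$ in \cite{FKKP} are also obtained by controlling all extensions of a family that need not be saturated.)

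For points $p,q,r$, put $[p,q,r]:=\det(q-p,r-p)$. This is positive exactly when $r$ lies to the left of the directed line $pq$. A sequence $p_1,\ldots,p_t$ is \textit{positive} if $[p_h,p_i,p_j]>0$ for all $h<i<j$, and \textit{negative} if its reverse is positive. A positive sequence lists the vertices of a convex polygon counterclockwise. A set with distinct $x$-coordinates is a \textit{cup} if it is positive when read from left to right, and a \textit{cap} if it is negative.

\begin{thm}[Erd\H os, Szekeres \cite{ES35}]\label{cups}
Any set of more than $\binom{a+b-4}{a-2}$ points in general position with distinct $x$-coordinates contains a cup of size $a$ or a cap of size $b$.
\end{thm}

We will also use the following elementary fact.
\begin{equation}\label{inside}
\begin{gathered}
\text{If $[a,b,c]>0$, $[a,b,p]<0$ and $[b,c,p]<0$,}\\
\text{then $b$ is inside the triangle $acp$.}
\end{gathered}
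\end{equation}

A tiny cup with almost $n$ points severely restricts the points that can be placed above it, since a few of them may complete it to a convex $n$-gon. However, it says little about points that are lined up with the cup itself. To control those, we put one more cup on each side of it.

Let $L,M,R$ be finite sets such that $L$ lies strictly to the left of $M$, and $M$ lies strictly to the left of $R$. Let $u$ and $v$ be the leftmost points of $M$ and $R$, respectively. We say that $(L,M,R)$ \textit{guards} a region $\Omega\subset\mathbb R^2$ if the following three conditions hold:
\begin{enumerate}
\item $|L|=|R|=n-5$ and $|M|=n-4$;
\item $L\cup\{u\}$, $M\cup\{v\}$ and $R$ are cups;
\item $\Omega$ lies strictly above every line through two points of $L\cup M\cup R$.
\end{enumerate}

\begin{prop}\label{guard}
If $(L,M,R)$ guards $\Omega$ and $T$ is an $n$-free set containing $L\cup M\cup R$, then $|T\cap\Omega|\le10(n-1)$.
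\end{prop}

\begin{proof}
Put $Y:=T\cap\Omega$ and $Z:=L\cup M\cup R$, and order $Z$ from left to right. By condition 3,
\begin{equation}\label{above}
[p,z,z']>0\quad\text{for all $p\in Y$ and all $z<z'$ in $Z$.}
\end{equation}
Thus the rays from $p$ to the points of $Z$ turn counterclockwise within an angle less than $\pi$. Consequently, for distinct $p,q\in Y$, the sign of $[p,q,z]$ changes at most once as $z$ runs through $Z$.

For $p,q\in Y$, write $p\prec q$ if $q$ is in the interior of the triangle $puv$. This is a strict partial order. As $Y$ lies above the line $uv$, we have $p\prec q$ if and only if $[p,q,u]<0<[p,q,v]$. We bound the chains and the antichains of this order.

\smallskip
\textit{Every chain has at most $10$ points.} Since the sign changes only once, $p\prec q$ implies
\begin{equation}\label{sides}
[p,q,z]<0\ \text{ for } z\in L\cup\{u\},\qquad [p,q,z]>0\ \text{ for } z\in R.
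\end{equation}
Suppose that there is a chain with $11=\binom53+1$ points. The distance to the line $uv$ strictly decreases along it, so after a rotation its points appear from left to right. By Theorem~\ref{cups}, it has a positive subsequence $q_1\prec\dots\prec q_5$ or a negative subsequence $q_1\prec\dots\prec q_4$. In the first case, consider $q_1,\ldots,q_5$ followed by $R$. In the second case, consider $q_4,\ldots,q_1$ followed by $L\cup\{u\}$. By \eqref{above}, \eqref{sides} and condition 2, the resulting sequence is positive. It consists of $n$ points of $T$, a contradiction.

\smallskip
\textit{Every antichain has at most $n-1$ points.} List an antichain as $p_1,\ldots,p_t$ counterclockwise around $u$, so that $[p_i,p_j,u]>0$ for $i<j$. Since $p_i$ and $p_j$ are incomparable, we also have $[p_i,p_j,v]>0$, and hence $[p_i,p_j,z]>0$ for all $z\in M\cup\{v\}$. If $[p_h,p_i,p_j]>0$ for some $h<i<j$, then $p_h,p_i,p_j$ followed by $M\cup\{v\}$ is a positive sequence of $n$ points of $T$, which is impossible. Therefore $p_1,\ldots,p_t$ is negative. In particular, it is in convex position, and $t\le n-1$.

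\smallskip
Repeatedly removing the set of minimal elements splits $Y$ into at most $10$ antichains, and the proposition follows.
\end{proof}

Our task is now to guard the whole plane, including the places where the guards stand, without creating a convex $n$-gon. Each cup will consist of duplicates of one point of a fixed core. Replacing points by small flat sets is a familiar device in this area and goes back to \cite{ES61}.

A \textit{core} is a finite set $K$ in general position, together with vectors $e_z,f_z$ for each $z\in K$, such that $\det(e_z,f_z)>0$ and the line $z+\mathbb Re_z$ contains no other point of $K$. We say that $z$ \textit{sees} $w$ if $\det(e_z,w-z)>0$. Given positive integers $n_z$ and a number $\delta>0$, the \textit{class of duplicates} of $z$ is
$$D(z):=\big\{z+\delta t\,e_z+\delta^2t^2f_z:\ t=1,\ldots,n_z\big\}.$$
The next proposition lets us bound convex polygons by looking at the core alone.

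\begin{prop}\label{dup}
If $\delta$ is small enough in terms of the core and the numbers $n_z$, then $S:=\bigcup_{z\in K}D(z)$ is in general position. Moreover, the following hold for every $P\subset S$ in convex position and all distinct $z,w,w',w''\in K$.

(i) If $|P\cap D(z)|\ge3$ and $P$ meets $D(w)$, then $z$ sees $w$.

(ii) If $P$ meets $D(w)$ and $D(w')$, and $z$ sees exactly one of $w,w'$, then $|P\cap D(z)|\le1$.

(iii) If $z$ is in the interior of the triangle $ww'w''$, then $P$ misses one of $D(z),D(w),D(w'),D(w'')$.
\end{prop}

\begin{proof}
Order $D(z)$ by $t$. It lies on a parabola and is a positive sequence. As $\delta\to0$, it shrinks to $z$, and the direction of $s'-s$ tends to that of $e_z$ for all $s<s'$ in $D(z)$. Hence, for small $\delta$ and $p\in D(w)$, the number $[s,s',p]$ is positive if $z$ sees $w$ and negative otherwise. Three points from three different classes have the same orientation as the corresponding points of $K$. This proves general position and (iii), while (i) follows from \eqref{inside}.

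For (ii), suppose that $P$ contains distinct $s,s'\in D(z)$, as well as $p\in D(w)$ and $p'\in D(w')$. These four points are in convex position and the line $ss'$ separates $p$ from $p'$. Thus the segments $ss'$ and $pp'$ cross. For small $\delta$ this is impossible, since $z$ is not on the line $ww'$.
\end{proof}

By (i), two large classes can be used together only if they see each other. So we look for a core in which, out of any two points, exactly one sees the other. This plays the same role as taking exactly one set from each complementary pair does in \cite{FKKP}: the forbidden configuration is avoided, but only just.

In Section~\ref{explicit}, we give such a core and deduce the upper bound. The lower bound is proved in Section~\ref{lower}.

\section{Explicit construction}\label{explicit}

Consider the affine map
$$\rho(x,y):=(-y,\ 90+x-y).$$
It has order $3$ and preserves orientation. Our core consists of three \textit{groups} $G_i=(l_i,m_i,r_i)$, $i\in\mathbb Z_3$, each ordered as written, with $G_{i+1}=\rho(G_i)$.
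$$
\begin{array}{c|ccc|c}
i&l_i&m_i&r_i&\text{values of }x+2y\\ \hline
0&(-20,0)&(-10,1)&(10,0)&-20,\ -8,\ 10\\
1&(0,70)&(-1,79)&(0,100)&140,\ 157,\ 200\\
2&(-70,20)&(-79,10)&(-100,-10)&-30,\ -59,\ -120
\end{array}
$$
For $z\in G_0$ we put $e_z:=(2,-1)$ and $f_z:=(0,1)$. The vectors for $G_1$ and $G_2$ are the images of these under the linear parts of $\rho$ and $\rho^2$. We take $n-4$ duplicates of each $m_i$ and $n-5$ duplicates of each $l_i$ and $r_i$, with $\delta$ sufficiently small. The resulting set $S$ has $9n-42$ points, and $\rho(S)=S$.

\subsection{The core}

\begin{cla}\label{sees}
The nine points form a core. A point of $G_i$ sees exactly the later points of $G_i$ and the points of $G_{i+1}$.
\end{cla}

\begin{proof}
By symmetry, we may take $i=0$. For $z\in G_0$, the number $\det(e_z,w-z)$ is the value of $x+2y$ at $w$ minus its value at $z$. The last column of the table shows that it is nonzero for $w\neq z$ and has the claimed sign.

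It remains to check general position. The lines spanned by $G_0$ are $y=0$, $10y=x+20$ and $20y=10-x$, and none of them contains a third point of the table. A line through a point of $G_0$ and a point of $G_1$ has $|x|<30$ within the strip $-10\le y\le20$, whereas $G_2$ lies in this strip and has $x\le-70$.
\end{proof}

\begin{cla}\label{triangles}
Let $w\in\{l_0,m_0\}$.

(i) If $z$ precedes $z'$ in $G_1$, then $z$ is in the interior of the triangle $wr_0z'$.

(ii) The point $m_1$ is in the interior of the triangle $wl_1r_1$.
\end{cla}

\begin{proof}
(i) The three lines spanned by $G_1$ are $x=0$, $9x=70-y$ and $21x=y-100$. Within the strip $0\le y\le1$ they have $|x|<8$, so each of them crosses the open segment $wr_0$. The point $z$ is higher than this crossing and lower than $z'$, and so it lies between the two.

(ii) After passing through $m_1$, the ray from $w$ meets the $y$-axis at a height between $79$ and $90$, that is, inside the segment $l_1r_1$.
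\end{proof}

\subsection{Convex polygons in $S$}

\begin{lemma}\label{free}
For $n\ge10$, the set $S$ is $n$-free.
\end{lemma}

\begin{proof}
Let $P\subset S$ be in convex position. Call a core point $z$ \textit{used} if $P$ meets $D(z)$, and say that it \textit{contributes} $|P\cap D(z)|$. By Claim~\ref{sees} and Proposition~\ref{dup} (i), at most one core point contributes more than $2$. If there is such a point, we call it \textit{heavy} and assume by symmetry that it is in $G_0$. All other used points are then seen by it.

We start with an observation. Suppose that some point of $G_0$ is used and that $j$ points of $G_1$ are used. Each of these $j$ points, except the last one, sees a later used point and does not see $G_0$. By Proposition~\ref{dup} (ii), it contributes $1$. Thus
\begin{equation}\label{jplus}
\text{$G_1$ contributes at most $j+1\le4$ in total.}
\end{equation}

\textbf{Case 1:} there is no heavy point. If all three groups contain used points, then every core point contributes at most $1$ by Proposition~\ref{dup} (ii), and $|P|\le9$. If only one group does, then $|P|\le6$. Otherwise we may assume that the two groups in question are $G_0$ and $G_1$. Each used point of $G_0$, except the first one, sees $G_1$ and does not see an earlier used point, so it contributes $1$. Together with \eqref{jplus}, this gives $|P|\le4+4$. Hence $|P|\le9\le n-1$.

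\textbf{Case 2:} $r_0$ is heavy. The other used points are in $G_1$, and \eqref{jplus} gives $|P|\le(n-5)+4$.

\textbf{Case 3:} $l_0$ or $m_0$ is heavy. We claim that $r_0$ and $G_1$ together contribute at most $3$. This is clear if $j=0$. If $r_0$ is not used, then $j\le2$ by Claim~\ref{triangles} (ii) and Proposition~\ref{dup} (iii), and we apply \eqref{jplus}. Finally, let $r_0$ be used and $j\ge1$. Then $j=1$ by Claim~\ref{triangles} (i) and Proposition~\ref{dup} (iii). Also, $r_0$ contributes $1$, because it sees $G_1$ and does not see the heavy point. This proves the claim.

If $m_0$ is heavy, we get $|P|\le(n-4)+3$. Now let $l_0$ be heavy. If neither $r_0$ nor any point of $G_1$ is used, then $|P|\le(n-5)+2$. Otherwise $m_0$ sees a used point and does not see $l_0$, so it contributes at most $1$, and $|P|\le(n-5)+1+3$.
\end{proof}

\subsection{Guarding the plane}

Put
$$\Omega:=\{(x,y):\ y\ge-x,\ \ y\ge90+x-y\}.$$
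This is the cone with apex $(-30,30)$ spanned by the vectors $(-1,1)$ and $(2,1)$. The map $\rho$ cyclically permutes the three functions $-x$, $90+x-y$ and $y$, and $\Omega$ is the set on which the last one is the largest. Therefore
\begin{equation}\label{cover}
\Omega\cup\rho(\Omega)\cup\rho^2(\Omega)=\mathbb R^2.
\end{equation}

\begin{lemma}\label{guards}
The triple $(D(l_0),D(m_0),D(r_0))$ guards $\Omega$.
\end{lemma}

\begin{proof}
The three classes are cups of the required sizes, and they appear in this order from left to right. As $\delta\to0$, the slopes inside each class tend to $-\frac12$. The segments $l_0m_0$ and $m_0r_0$ have the larger slopes $\frac1{10}$ and $-\frac1{20}$, which gives condition 2.

Each line through two points of the three classes tends either to a line of slope $-\frac12$ through a point of $G_0$, or to a line spanned by $G_0$. At $x=-30$, these six lines have heights $5,11,20$ and $-1,0,2$, so they pass strictly below the apex of $\Omega$. Their slopes lie strictly between $-1$ and $\frac12$, the slopes of the sides of $\Omega$. Both properties persist for small $\delta$, which gives condition 3.
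\end{proof}

Let $T$ be any $n$-free set containing $S$. Since $\rho(S)=S$, each of the sets $\rho^{-i}(T)$ is also $n$-free and contains $S$. By Lemma~\ref{guards} and Proposition~\ref{guard}, we have $|T\cap\rho^i(\Omega)|\le10(n-1)$ for $i=0,1,2$. Thus $|T|\le30(n-1)$ by \eqref{cover}. By Lemma~\ref{free}, such sets $T$ exist, and a largest one is $n$-saturated. This proves the upper bound and the last sentence of Theorem~\ref{main}.

\section{Lower bound}\label{lower}

In this section, $S$ is an arbitrary $n$-saturated set and $k:=n-1$. We show that $|S|\ge\frac52k-19$, which implies the lower bound in Theorem~\ref{main}. As $|S|\ge k$, we may assume that $k\ge12$. We also rotate $S$ so that it spans no horizontal line.

We will only use that points very far from $S$ cannot be added. Two opposite directions give a cup and a cap of size $k$, and hence the known bound $2n-4$. The improvement comes from comparing these with a second, rotating pair of directions.

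We measure directions by angles modulo $2\pi$. An \textit{$\alpha$-arc} is a positive sequence $p_1,\ldots,p_k$ of points of $S$ such that, for all $i<j$, the direction of $p_j-p_i$ belongs to $[\alpha,\alpha+\pi]$. We call this interval the \textit{range} of the arc. Comparing directions inside the range, positivity gives
\begin{equation}\label{mono}
\text{$p_j-p_i$ has smaller direction than $p_{j'}-p_{i'}$ if $i<j\le i'<j'$.}
\end{equation}

\begin{cla}\label{exists}
There is an $\alpha$-arc for every $\alpha$.
\end{cla}

\begin{proof}
There are finitely many sequences, and each of them is an $\alpha$-arc for a closed set of values of $\alpha$. So we may assume that no line spanned by $S$ has direction $\alpha$. Choose coordinates in which $\alpha=-\pi/2$. An $\alpha$-arc is then a cup of size $k$. Add a point $p$ that lies above all the lines spanned by $S$. By saturation, $p$ and some $k$ points of $S$ are in convex position. By \eqref{inside}, no three of these $k$ points form a cap, and so all $k$ form a cup.
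\end{proof}

\begin{cla}\label{common}
Suppose that two arcs have $t\ge3$ common points, and direct the sides of the convex $t$-gon formed by these points counterclockwise. Then at least $t-2$ sides have directions that belong to both ranges. In particular, an $\alpha$-arc and an $(\alpha+\pi)$-arc share at most $4$ points.
\end{cla}

\begin{proof}
Each arc lists the common points counterclockwise, so all sides but one point forward along it. This proves the first statement. For the second, note that the sides have distinct directions and the two ranges have only two directions in common.
\end{proof}

Let $0<\alpha<\pi$, and let $C_1,C_2,C_3,C_4$ be a $0$-arc, an $\alpha$-arc, a $\pi$-arc and an $(\alpha+\pi)$-arc, respectively. With indices modulo $4$, put
$$a_i:=|C_{i-1}\cap C_i|,\qquad \sigma:=a_1+a_2+a_3+a_4.$$

\begin{lemma}\label{four}
If $a_i\ge6$ for all $i$, then $\sigma\le k+16$.
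\end{lemma}

\begin{proof}
The directions $0,\alpha,\pi,\alpha+\pi$ cut the circle into open intervals $I_1=(0,\alpha)$, $I_2,I_3,I_4$, listed counterclockwise. The range of $C_i$ is the closure of $I_i\cup I_{i+1}$.

Consider the convex polygon with vertex set $C_{i-1}\cap C_i$. By Claim~\ref{common}, at least $a_i-2$ of its sides have directions in the closure of $I_i$. One endpoint of $I_i$ is horizontal, so at least $a_i-3$ sides have directions in $I_i$. These sides form a path. The path is a subsequence of both $C_{i-1}$ and $C_i$, because the opposite of a direction from $I_i$ is in neither range. Let $W_i$ be the sequence of its inner vertices. Then $|W_i|\ge a_i-4\ge2$.

Each point of $W_i$ is the start of a forward chord of $C_i$ with direction in $I_i$. Each point of $W_{i+1}$ is the end of a forward chord of $C_i$ with direction in $I_{i+1}$. By \eqref{mono}, all of $W_i$ strictly precedes all of $W_{i+1}$ in $C_i$. Hence the concatenation $W_iW_{i+1}$ is a subsequence of $C_i$, and the directions of its edges strictly increase, starting in $I_i$ and ending in $I_{i+1}$.

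It follows that the directions of the edges of the closed polygon $W_1W_2W_3W_4$ strictly increase and make exactly one full turn. Such a polygon is convex. Since $S$ is $n$-free, $\sigma-16\le\sum_i|W_i|\le k$.
\end{proof}

Now suppose that $|S|<\frac52k-19$. By Claim~\ref{common}, we have $|C_1\cap C_3|\le 4$ and $|C_2\cap C_4|\le4$. Therefore $a_i+a_{i+1}\le k+4$ for all $i$, and $|S|\ge4k-\sigma-8$. The last inequality gives
$$\sigma>\tfrac32k+11>k+16.$$
By Lemma~\ref{four}, some $a_j$ is at most $5$. Then each of $a_{j-1}$ and $a_{j+1}$ is at least $\sigma-5-(k+4)>\frac k2+2$. We conclude that
\begin{equation}\label{dich}
\text{either}\quad a_1,a_3>\tfrac k2+2\qquad\text{or}\qquad a_2,a_4>\tfrac k2+2.
\end{equation}

Keep $C_1$ and $C_3$ fixed and let $\alpha$ vary. For $i\in\{1,3\}$, say that an arc has \textit{type $i$} if it shares more than $\frac k2+2$ points with $C_i$. No arc has both types, since $|C_1\cap C_3|\le4$. By \eqref{dich}, for $0<\alpha<\pi$, any $\alpha$-arc and any $(\alpha+\pi)$-arc both have a type, and their types differ. By Claim~\ref{exists}, arcs of both kinds exist, so all $\alpha$-arcs have the same type $\tau(\alpha)$.

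The sets $\tau^{-1}(1)$ and $\tau^{-1}(3)$ partition $(0,\pi)$. Both are closed in $(0,\pi)$, as each is a finite union of relatively closed sets. Both are also nonempty: since $S$ spans no horizontal line, $C_1$ is an $\alpha$-arc for $\alpha$ close to $0$, and $C_3$ is an $\alpha$-arc for $\alpha$ close to $\pi$. This contradicts the connectedness of $(0,\pi)$. Hence $|S|\ge\frac52k-19$, and Theorem~\ref{main} is proved.

\end{document}
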